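\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}

\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fx}{{\mathfrak x}}
\newcommand{\fy}{{\mathfrak y}}
\newcommand{\fz}{{\mathfrak z}}

\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{The Eisenbud--Goto conjecture for toric scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D45; Secondary 11B13, 14M25}
\keywords{Regularity, toric varieties, scrolls, chromatic sumsets}

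\begin{document}
\baselineskip=16pt

\begin{abstract}
We prove the Eisenbud--Goto regularity conjecture for all coordinate
projections of rational normal scrolls, with no restriction on the dimension,
the singularities, or the characteristic. The bound is attained in every
dimension. The proof rests on a sharp structure theorem for the sumsets
$h_1A_1+\dotsb+h_qA_q$ of finite sets of integers, which extends a theorem of
Granville and Walker from one set to any number of sets.
\end{abstract}

\maketitle

\section{Background and summary of results}

Let $X$ be a nondegenerate projective variety over an algebraically closed
field $K$, let $R$ be its homogeneous coordinate ring, and let $\fm$ be the
irrelevant ideal of $R$. The \emph{regularity} $\reg R$ is the largest value
of $n+j$ for which the local cohomology module $H^j_\fm(R)$ is nonzero in
degree $n$. Eisenbud and Goto~\cite{eg} conjectured that
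\begin{equation}\label{e:eg}
  \reg R\le\deg X-\codim X.
\end{equation}
This is true for curves, by a theorem of Gruson, Lazarsfeld, and
Peskine~\cite{glp}, but McCullough and Peeva~\cite{mp} showed that it is false
in general.

For toric varieties the conjecture is open; see~\cite{st,ch}. It is known in
codimension two~\cite{ps} and for several classes of simplicial toric
varieties~\cite{hh,hs,ni,ggg}. The general estimates are much weaker
than~\eqref{e:eg}: one has the order of the product of the degree, the
codimension, and the number of variables~\cite{ps}, and another is
superexponential in the degree~\cite{ch}.

We consider the following higher-dimensional analogues of monomial curves.
Throughout, $A_1,\dotsc,A_q$ are finite sets of integers with
  $$ \min(A_i)=0,\qquad l_i:=\max(A_i)\ge1. $$
We call the indices $i\in[1,q]$ \emph{colors}, and we put
  $$ \mu_i:=l_i+1-|A_i|,\qquad \mu:=\mu_1+\dotsb+\mu_q, $$
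so that $\mu_i$ counts the integers of $[0,l_i]$ missing from $A_i$. If
$\gcd(A_1\cup\dotsb\cup A_q)=1$, then the \emph{toric scroll} defined by these
sets is the variety $X$ with the coordinate ring
\begin{equation}\label{e:R}
  R:=K[x_it^a\colon 1\le i\le q,\ a\in A_i],\qquad \deg x_i=1,\ \deg t=0.
\end{equation}
Its dimension is $q$, its degree is $l_1+\dotsb+l_q$, and its codimension is
$|A_1|+\dotsb+|A_q|-q-1$; hence $\deg X-\codim X=\mu+1$. For $\mu=0$ we get
the smooth rational normal scrolls. Every projection of a rational normal
scroll from a coordinate subspace is a toric scroll, a cone over one, or a
linear space, and passing to a cone changes neither side of~\eqref{e:eg}.

For projected scrolls, \eqref{e:eg} has been proved under restrictions on the
singularities: see Niu and Park~\cite{np} for the smooth case, and Brodmann,
Lee, Park, and Schenzel~\cite{blps} for projections that are isomorphisms
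outside a finite set. A toric scroll, however, fails to be normal along a
whole divisor as soon as $1\notin A_1\cup\dotsb\cup A_q$. The closest result
that applies to all toric scrolls concerns their equations.

\begin{theorem}[Petrovi\'c~\cite{p}]\label{t:p}
Every element of every reduced Gr\"obner basis of the ideal of a toric scroll
$X$ has degree at most $\deg X$.
\end{theorem}

Our main result settles the conjecture for this class.

\begin{theorem}\label{t:main}
If $X$ is a toric scroll with the coordinate ring $R$, then
  $$ \reg R\le\deg X-\codim X. $$
\end{theorem}

In particular, the ideal of $X$ is generated in degrees at most
$\deg X-\codim X+1$. We prove Theorem~\ref{t:main} in Section~\ref{s:main}.

\smallskip
Behind Theorem~\ref{t:main} is a statement about sumsets. Write
$\N:=\{0,1,\dotsc\}$. For $A\seq\N$ and $h\in\N$, let $hA$ be the set of all
sums of $h$ elements of $A$, with $0A=\{0\}$. Let $\cS(A)$ be the union of
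the sets $hA$, and let $\cE(A):=\N\stm\cS(A)$. For a single set the following
is known.

\begin{theorem}[Granville--Walker~{\cite[Theorem~1]{gw}}]\label{t:gw}
Let $A$ be a finite set of integers with $|A|\ge3$, $\min(A)=0$,
$\max(A)=l$, and $\gcd(A)=1$. If $h\ge l-|A|+2$, then
  $$ hA=[0,hl]\stm\big(\cE(A)\cup(hl-\cE(l-A))\big). $$
\end{theorem}

Lev~\cite{lev} proved that the two excluded sets are then disjoint, and
estimated the distance between them.

For several sets, let $l:=(l_1,\dotsc,l_q)$, denote by $e_1,\dotsc,e_q$ the
standard basis of $\Z^q$, and write $|h|$ for the sum of the coordinates of a
vector $h$. Given $h\in\N^q$, the \emph{chromatic sumset} is
  $$ h\cdot A:=h_1A_1+\dotsb+h_qA_q. $$
It is contained in each of the sets
\begin{gather*}
  \cL_i(h):=h\cdot A+\cS(A_i),\qquad \cR_i(h):=h\cdot A-\cS(l_i-A_i),\\
  \cP_i(h):=h\cdot A+\gcd(A_i)\Z.
\end{gather*}
We denote by $\cL(h)$, $\cR(h)$, and $\cP(h)$ the respective intersections
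over all colors $i$.

\begin{theorem}\label{t:sum}
Let $h\in\N^q$.
\begin{itemize}
\item[(i)] If $|h|\ge\mu+1$, then $\cL(h)\cap\cR(h)=h\cdot A$.
\item[(ii)] If $|h|\ge\mu$, then $\cL(h)\cup\cR(h)=\cP(h)$.
\end{itemize}
\end{theorem}

For $q=1$, part~(i) is Theorem~\ref{t:gw}, and part~(ii) gives the
disjointness of the excluded sets. For $q\ge2$, only the total number of
summands is restricted; some of the $h_i$ may be small, or zero.

Theorems~\ref{t:main} and~\ref{t:sum}~(i) are sharp for all $q\ge1$ and
$\mu\ge1$. Take
  $$ A_1=\{0,1,\mu+2,\mu+3\},\quad A_2=\dotsb=A_q=\{0,1\},\quad
     h=\mu e_1,\quad g=\mu+1. $$
Then $g\notin h\cdot A$, while both $g$ and $g+l_i$ lie in $(h+e_i)\cdot A$
for every color $i$. Hence $g\in\cL(h)\cap\cR(h)$. By~\eqref{e:H1} below, the
monomial $x^ht^g$ gives a nonzero element of degree $\mu$ in $H^1_\fm(R)$, so
that $\reg R=\mu+1$.

Han, Kirfel, and Nathanson~\cite{hkn} showed that $h\cdot A$ has the shape
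described in Theorem~\ref{t:gw} once all the $h_i$ are sufficiently large;
see also~\cite{n}. Theorem~\ref{t:sum} tells us how large.

\begin{corollary}\label{c:chrom}
Suppose that $\gcd(\bigcup_iA_i)=1$, and let $\cE:=\cE(\bigcup_iA_i)$ and
$\cE':=\cE(\bigcup_i(l_i-A_i))$. If $h\in\N^q$ satisfies $|h|\ge\mu+1$, and
$h_i\ge\mu_j$ whenever $i\ne j$, then
  $$ h\cdot A=[0,h\cdot l]\stm\big(\cE\cup(h\cdot l-\cE')\big), $$
and the two excluded sets are disjoint. In particular, this holds if
  $$ \min_i h_i\ge\max_j\,(l_j-|A_j|+2). $$
\end{corollary}

The condition $h_i\ge\mu_j$ cannot be weakened. If $A_1=\{0,1\}$ and
$A_2=\dotsb=A_q=\{0,a\}$ with $a\ge2$, then $\cE$ and $\cE'$ are empty, and
$a-1\in h\cdot A$ only if $h_1\ge a-1=\mu_2$.

Our results also apply to iterated sumsets of the $q$-dimensional lattice set
$\cA:=\bigcup_i\{e_i\}\times A_i$, whose convex hull has normalized volume
$V=\deg X$. For all $N\ge V-|\cA|+q+1$, the size $|N\cA|$ is given by the
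Hilbert polynomial of $R$, by Theorem~\ref{t:main}. In the same range,
Theorem~\ref{t:sum}~(i) says that $N\cA$ has its eventual structure in the
sense of Granville, Smith, and Walker~\cite{gsw}. This confirms, for these
sets, their guess that the structure threshold is at most $V$.

Theorem~\ref{t:sum} and Corollary~\ref{c:chrom} are proved in
Section~\ref{s:sum}.

\section{Tools}\label{s:tools}

We use the basic properties of graded local cohomology as presented
in~\cite{bs}. Beyond these we need one algebraic result, first proved for
squarefree ideals by Kalai and Meshulam~\cite{km}.

\begin{theorem}[Herzog~\cite{h}]\label{t:herzog}
If $I$ and $J$ are nonzero monomial ideals of a polynomial ring over a field,
then $\reg(I\cap J)\le\reg I+\reg J$.
\end{theorem}

Recall that finite nonempty sets of integers satisfy $|B+C|\ge|B|+|C|-1$, and
that for $|B|,|C|\ge2$ equality forces $B$ and $C$ to be arithmetic
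progressions. We need a version for many summands; for two-element sets,
compare~\cite[Theorem~9]{lev}.

\begin{lemma}\label{l:ap}
If $A_1+\dotsb+A_q$ is not an arithmetic progression, then it has at least
$|A_1|+\dotsb+|A_q|$ elements.
\end{lemma}

\begin{proof}
We use induction on $q$, the case $q=1$ being trivial. Let
$B:=A_1+\dotsb+A_{q-1}$. If $B$ is not a progression, then
$|B+A_q|\ge|B|+|A_q|$, and the induction hypothesis applies.

Suppose that $B$ is a progression with difference $d$. Since $B+A_q$ is not a
progression, either $A_q\not\seq d\Z$, or two consecutive elements of $A_q$
differ by more than $|B|d$. In either case $A_q$ splits into nonempty parts
$A'$ and $A''$ such that $B+A'$ and $B+A''$ are disjoint. As $|A_i|\ge2$ for
all $i$, we get
  $$ |B+A_q|\ge2(|B|-1)+|A_q|\ge2\sum_{i<q}(|A_i|-1)+|A_q|
                                          \ge\sum_{i\le q}|A_i|. \qedhere $$
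\end{proof}

\begin{lemma}\label{l:window}
Let $a_1,\dotsc,a_n\in[0,\lambda]$ have the mean $a$, and let $1\le k\le n$.
Then every closed interval of length $\lambda$ containing $ka$ contains the
sum of some $k$ of the terms $a_1,\dotsc,a_n$.
\end{lemma}

\begin{proof}
The mean of the $k$-term sums is $ka$. If none of them lies in the interval,
then some lie to its left and some to its right. One can pass from any
$k$-term sum to any other by exchanging one term at a time. An exchange alters
the sum by at most $\lambda$, so it cannot jump over the interval.
\end{proof}

Our last tool is a greedy procedure. Fix a color $m$, and note that
  $$ \cL_m(k+e_i)=\cL_m(k)+A_i\supseteq\cL_m(k),\qquad k\in\N^q. $$
A \emph{position} is a pair $(k,Z)$, where $k\in\N^q$ and $Z$ is a set of
colors. The position is \emph{open} if the set
  $$ \bigcup_{i\notin Z}\cL_m(k+e_i)\stm\cL_m(k) $$
is nonempty. In this case the least element $v$ of this set is the
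\emph{value} of the position, and the least $i\notin Z$ with
$v\in\cL_m(k+e_i)$ is its \emph{color}. An open position of color $i$ has the
\emph{first successor} $(k+e_i,Z)$ and the \emph{second successor}
$(k,Z\cup\{i\})$. A position is \emph{reachable} if it is obtained from
$(0,\varnothing)$ by passing to successors zero or more times.

The next lemma adapts to several colors the fact that the partial sums of a
minimal representation occupy distinct residue classes, used
in~\cite{hs,gs,gw,lev}. Always taking the least new element is the rule of
Dijkstra's shortest path algorithm, which Nijenhuis~\cite{nij} applied to the
Frobenius problem.

\begin{lemma}\label{l:greedy}
If $(k,Z)$ is reachable and open, then $|k|\le\mu_m-1$.
\end{lemma}

\begin{proof}
We first show that the value does not decrease when we pass from any open
position $(k,Z)$, of color $i$ and value $v$, to an open successor. This is
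clear for the second successor. The value of the first successor can be
written as $w+a+a'$ with $w\in\cL_m(k)$, $a\in A_i$, and $a'\in A_{i'}$ for
some $i'\notin Z$. Since it does not lie in $\cL_m(k)+A_i$, we have
$w+a'\notin\cL_m(k)$. Hence $v\le w+a'\le w+a+a'$.

Now consider a path from $(0,\varnothing)$ to the given position. Select the
$|k|$ positions from which the path moves to the first successor, and also the
final position. Let $k^{(0)},\dotsc,k^{(|k|)}$ be their vectors, and
$v_0\le\dotsb\le v_{|k|}$ their values. For $r<s$, the set $\cL_m(k^{(s)})$
contains $v_r$ and $A_m$, is closed under adding $l_m$, and misses $v_s$.
Therefore the $v_s$ are pairwise incongruent modulo $l_m$. Being nonnegative
and outside $\cS(A_m)$, they are also incongruent to the elements of $A_m$.
Thus $|k|+1\le l_m-(|A_m|-1)=\mu_m$.
\end{proof}

We draw two consequences, one additive and one algebraic.

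\begin{corollary}\label{c:add}
Let $h\in\N^q$, and let $\Gamma$ be a nonempty set of colors with
$\cL_m(h)+A_i\ne\cL_m(h)$ for all $i\in\Gamma$. Then
$\sum_{i\in\Gamma}h_i\le\mu_m-1$.
\end{corollary}

\begin{proof}
Start from $(0,\varnothing)$. From an open position $(k,Z)$ of color $i$, move
to the first successor if $k_i<h_i$, and to the second successor otherwise.
Throughout, $k\le h$ coordinatewise, and $k_i=h_i$ for $i\in Z$. The process
ends at a position $(k,Z)$ which is not open. For $i\notin Z$ we then have
$\cL_m(k)+A_i=\cL_m(k)$, and adding $(h-k)\cdot A$ to both sides shows that
$i\notin\Gamma$. So every color of $\Gamma$ enters $Z$ at some point. Apply
Lemma~\ref{l:greedy} to the position from which the last of them enters.
\end{proof}

\begin{corollary}\label{c:alg}
Let $g\in\Z$, and let $J$ be the ideal of $T:=K[x_1,\dotsc,x_q]$ spanned by
the monomials $x^k$ with $g\in\cL_m(k)$. If $J\ne0$, then $\reg J\le\mu_m$.
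\end{corollary}

\begin{proof}
As $\reg T=0$, we may assume that $J\ne T$. For a position $(k,Z)$, write
$(x_Z):=(x_i\colon i\in Z)$ and
  $$ J(k,Z):=(J:x^k)+(x_Z),\qquad M(k,Z):=\big(T/J(k,Z)\big)(-|k|). $$
For $i\notin Z$ we have $J(k,Z):x_i=J(k+e_i,Z)$, which gives a graded exact
sequence
\begin{equation}\label{e:split}
  0\to M(k+e_i,Z)\to M(k,Z)\to M(k,Z\cup\{i\})\to0.
\end{equation}
Call the position \emph{undecided} if $J(k,Z)$ is neither $T$ nor $(x_Z)$.
Then $g\in\cL_m(k+u)\stm\cL_m(k)$ for some $u\in\N^q$ supported outside $Z$,
and so the position is open.

The position $(0,\varnothing)$ is undecided. Starting from it, keep replacing
undecided positions by their two successors. By Lemma~\ref{l:greedy} this
terminates, and by~\eqref{e:split} it yields a filtration of $T/J$ whose
nonzero factors are modules $M(k,Z)$ with $J(k,Z)=(x_Z)$. Such a factor has
regularity $|k|$. Its position is not the first successor of an undecided
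position, since passing to the first successor keeps $Z$ and does not shrink
the ideal. It is therefore the second successor of a reachable open position
with the same $k$, and $|k|\le\mu_m-1$. Hence $\reg J=\reg(T/J)+1\le\mu_m$.
\end{proof}

Finally, replacing every $A_i$ by $l_i-A_i$ preserves the numbers $\mu_i$ and
turns $\cL_i(h)$ into $h\cdot l-\cR_i(h)$. We refer to this symmetry as
\emph{reflection}.

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We assume Theorem~\ref{t:sum}, whose proof does not depend on this section.

The ring~\eqref{e:R} is spanned by the monomials $x^ht^g$ with $h\in\N^q$ and
$g\in h\cdot A$, and is graded by the pairs $(h,g)\in\Z^q\times\Z$. We have to
show that
\begin{equation}\label{e:goal}
  H^j_\fm(R)_{(h,g)}=0\quad\text{whenever}\quad |h|+j\ge\mu+2.
\end{equation}

Put $y_i:=x_it^{l_i}$ and $z_i:=x_iy_i$, and let $\fx,\fy,\fz$ be the ideals
of $R$ generated by the $x_i$, the $y_i$, and the $z_i$, respectively. The
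identities
  $$ (x_it^a)^{l_i}=x_i^{l_i-a}y_i^a,\qquad
     x_i^{l_j+1}y_j^{l_i}=x_iy_i^{l_j}x_j^{l_i} $$
show that $\fx+\fy$ has the radical $\fm$, and that $\fx\cap\fy$ and $\fz$
have the same radical. We thus have the graded Mayer--Vietoris sequence
\begin{multline}\label{e:mv}
  H^{j-1}_\fx(R)\oplus H^{j-1}_\fy(R)\to H^{j-1}_\fz(R)\to H^j_\fm(R) \\
     \to H^j_\fx(R)\oplus H^j_\fy(R).
\end{multline}

For a nonempty set $F$ of colors, the monomial $x^ht^g$ lies in
$R[x_i^{-1}\colon i\in F]$ if and only if
\begin{equation}\label{e:locx}
  h_i\ge0\ \text{for}\ i\notin F,\quad\text{and}\quad
  g\in\sum_{i\notin F}h_iA_i+\sum_{i\in F}\cS(A_i).
\end{equation}
Inverting $z_i$ amounts to inverting $x_i$ and $t^{l_i}$. Hence this monomial
lies in $R[z_i^{-1}\colon i\in F]$ if and only if
\begin{equation}\label{e:locz}
  h_i\ge0\ \text{for}\ i\notin F,\quad\text{and}\quad
  g\in\sum_{i\notin F}h_iA_i+\sum_{i\in F}\gcd(A_i)\Z.
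\end{equation}

We claim that for each $\fa\in\{\fx,\fy,\fz\}$,
\begin{equation}\label{e:claim}
  H^j_\fa(R)_{(h,g)}=0\quad\text{whenever}\quad
                                  j\ge2\ \text{and}\ |h|+j\ge\mu+1.
\end{equation}

Consider first $\fa=\fx$. As a module over $T=K[x_1,\dotsc,x_q]$, the ring $R$
is the direct sum of the modules $I_gt^g$, where $I_g$ is the ideal spanned by
the monomials $x^k$ with $g\in k\cdot A$. Fix $g$ with $I_g\ne0$. The ideal
$J_m:=I_g:x_m^\infty$ is spanned by the monomials $x^k$ with $g\in\cL_m(k)$.
By Corollary~\ref{c:alg} and Theorem~\ref{t:herzog}, the ideal
$J:=J_1\cap\dotsb\cap J_q$ has regularity at most $\mu$. Since $J$ is the
saturation of $I_g$, the quotient $J/I_g$ has finite length, so $I_g$ and $J$
have the same $j$th local cohomology for $j\ge2$. This
proves~\eqref{e:claim} for $\fx$, and the case of $\fy$ follows by reflection.

For $\fa=\fz$, fix $(h,g)$ and let $g^*:=g+Nl_1\dotsm l_q$. If $N$ is large
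enough, then for every nonempty $F$, the pair $(h,g)$ satisfies~\eqref{e:locz}
if and only if $(h,g^*)$ satisfies~\eqref{e:locx}. Thus the \v Cech complex on
the $z_i$ in degree $(h,g)$ and the \v Cech complex on the $x_i$ in degree
$(h,g^*)$ agree, except possibly for their zeroth terms. It follows that
$H^j_\fz(R)_{(h,g)}\cong H^j_\fx(R)_{(h,g^*)}$ for $j\ge2$, which completes the
proof of~\eqref{e:claim}.

For $j\ge3$, assertion~\eqref{e:goal} is immediate from~\eqref{e:mv}
and~\eqref{e:claim}. For $j=0$ it holds because $R$ is a domain. To treat the
two remaining cases, recall that for nonzero $f_1,\dotsc,f_s\in R$ we have
\begin{equation}\label{e:H1}
  H^1_{(f_1,\dotsc,f_s)}(R)=\Big(\bigcap_iR[f_i^{-1}]\Big)\Big/R.
\end{equation}
Denote by $D_\fx,D_\fy,D_\fz$ these intersections for our three ideals; then
$D_\fx,D_\fy\seq D_\fz$. Suppose that $x^ht^g\in D_\fz$ and $|h|\ge\mu$. Then
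$h\in\N^q$: this follows from~\eqref{e:locz} if $q\ge2$, and is trivial if
$q=1$. For $h\in\N^q$, the monomial $x^ht^g$ lies in $D_\fx$, $D_\fy$, or
$D_\fz$ exactly when $g$ lies in $\cL(h)$, $\cR(h)$, or $\cP(h)$,
respectively.

Since $H^1_\fm(R)=(D_\fx\cap D_\fy)/R$, the case $j=1$ of~\eqref{e:goal}
follows from Theorem~\ref{t:sum}~(i). For $j=2$ we have $|h|\ge\mu$. The last
term of~\eqref{e:mv} then vanishes in degree $(h,g)$ by~\eqref{e:claim}. The
first map of~\eqref{e:mv} is induced, up to sign, by the inclusions of $D_\fx$
and $D_\fy$ in $D_\fz$, so it is surjective in this degree by
Theorem~\ref{t:sum}~(ii). Hence $H^2_\fm(R)_{(h,g)}=0$, as required.

\section{Proof of Theorem~\ref{t:sum} and Corollary~\ref{c:chrom}}\label{s:sum}

The inclusions $h\cdot A\seq\cL(h)\cap\cR(h)$ and
$\cL(h)\cup\cR(h)\seq\cP(h)$ are clear. We prove part~(i) in the first two
subsections, and part~(ii) in the next two.

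\subsection{The setup for part (i)}

Suppose that $g\in\cL(h)\cap\cR(h)$ and $g\notin h\cdot A$; we show that
$|h|\le\mu$.

The pair $(h,g)$ lies outside the semigroup
$\{(k,w)\colon k\in\N^q,\ w\in k\cdot A\}$, but enters it when we add a large
enough multiple of any one of the $2q$ elements $(e_i,0)$ and $(e_i,l_i)$. We
add these elements one at a time for as long as we can stay outside the
semigroup. This process is finite and does not decrease $|h|$. We may
therefore assume that
\begin{equation}\label{e:hole}
  g\notin h\cdot A,\qquad
  \{g,\,g+l_i\}\seq(h+e_i)\cdot A\quad\text{for all}\ i.
\end{equation}

We may also assume that $h\ne0$. Discard the colors with $h_i=0$, and then
divide $g$ and the remaining sets by the greatest common divisor of these
sets. This preserves~\eqref{e:hole} and does not increase $\mu$. Thus, we
assume that all $h_i\ge1$ and that $\gcd(\bigcup_iA_i)=1$.

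From~\eqref{e:hole} we have $0<g<h\cdot l$. If $A_1+\dotsb+A_q$ were an
arithmetic progression, it would be the interval $[0,|l|]$, and then
$h\cdot A$ would be the interval $[0,h\cdot l]$, which contains $g$. So
Lemma~\ref{l:ap} gives
\begin{equation}\label{e:start}
  |A_1+\dotsb+A_q|\ge|A_1|+\dotsb+|A_q|.
\end{equation}

Choose real numbers $\beta_i\in(0,h_i)\stm\Z$ with $\sum_i\beta_il_i=g$. For
$q=1$ this is possible since $g\notin h_1A_1$. For $q\ge2$ it is possible
since the hyperplane $\sum_i\beta_il_i=g$ meets the open box
$\prod_i(0,h_i)$, and no coordinate is constant on it. Put
$\alpha_i:=h_i-\beta_i$.

\subsection{Counting in a moving interval}

We now keep subsums inside an interval of fixed length, as in the bounds of
Lambert~\cite{la} and Diaconis, Graham, and Sturmfels~\cite{dgs} for partition
identities. Here the subsums are drawn from all $2q$ representations
in~\eqref{e:hole}.

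Say that a \emph{left event} of color $i$ occurs at time $\tau\in(0,1)$ if
$\tau\alpha_i\in\Z$, and that a \emph{right event} of color $i$ occurs if
$\tau\beta_i\in\Z$. There are
$\lfloor\alpha_i\rfloor+\lfloor\beta_i\rfloor=h_i-1$ events of color $i$, and
$|h|-q$ events in all. We process them in order of time, breaking ties
arbitrarily. At each stage, let $u_i$ and $v_i$ be the numbers of left and
right events of color $i$ processed so far, and let
  $$ k_i:=u_i+v_i+1\le h_i,\qquad W:=(k\cdot A-v\cdot l)\cap[0,|l|]. $$
An event of color $j$ adds either $A_j$ or $A_j-l_j$ to the set
$k\cdot A-v\cdot l$. Both contain $0$, so $W$ never loses an element. We claim
that it gains one at every event.

Consider an event of color $j$ at time $\tau$. Put $\eps=0$ if it is a left
event and $\eps=1$ otherwise, and let $u,v,k$ refer to the stage just after
it. Then
\begin{equation}\label{e:frac}
  0\le\tau\alpha_i-u_i\le1,\qquad 0\le\tau\beta_i-v_i\le1
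\end{equation}
for all $i$. Moreover, $\tau\alpha_j=u_j$ if $\eps=0$, and $\tau\beta_j=v_j$
if $\eps=1$.

By~\eqref{e:hole}, we can write $g+\eps l_j$ as a sum with $h_i+\delta_{ij}$
terms of each color $i$, where $\delta_{ij}$ is the Kronecker symbol. Let
$\rho_il_i$ be the mean of the terms of color $i$, so that $0\le\rho_i\le1$,
and define
  $$ c_i:=v_i+\tau\big((h_i+\delta_{ij})\rho_i-\beta_i-\eps\delta_{ij}\big). $$
Then $\sum_ic_il_i=v\cdot l$. The difference $k_i\rho_i-c_i$ is an affine
function of $\rho_i$, and its values at $\rho_i=0$ and $\rho_i=1$ are
  $$ (\tau\beta_i-v_i)+\tau\eps\delta_{ij}\qquad\text{and}\qquad
     1-(\tau\alpha_i-u_i)-\tau(1-\eps)\delta_{ij}. $$
Both lie in $[0,1]$, by~\eqref{e:frac} and the sentence following it. Hence
$c_i\le k_i\rho_i\le c_i+1$. By Lemma~\ref{l:window}, we can select $k_i$ of
the terms of color $i$ with the sum between $c_il_i$ and $(c_i+1)l_i$. Let $w$
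be the sum of the selected terms of all colors. Then $w-v\cdot l\in W$, and
the terms not selected show that
\begin{equation}\label{e:rest}
  g+\eps l_j-w\in(h+e_j-k)\cdot A.
\end{equation}
If $w-v\cdot l$ had belonged to $W$ before the event, we would have
$w-\eps l_j\in(k-e_j)\cdot A$. Together with~\eqref{e:rest} this gives
$g\in h\cdot A$, contrary to~\eqref{e:hole}. The claim follows.

Initially, $W=A_1+\dotsb+A_q$. At the end, $k=h$ and
$v_i=\lfloor\beta_i\rfloor$, so that $g-v\cdot l$ is an integer of $[0,|l|]$
not in $W$. Using~\eqref{e:start}, we conclude that
  $$ |A_1|+\dotsb+|A_q|+|h|-q\le|l|, $$
which is the inequality $|h|\le\mu$. This proves part~(i).

\subsection{Part (ii): the case where no color excludes $g$ on both sides}

Suppose that $g\in\cP(h)$ lies in neither $\cL(h)$ nor $\cR(h)$; we show that
$|h|\le\mu-1$. Let
  $$ \Gamma:=\{i\colon g\in\cL_i(h)\},\qquad
     \Gamma':=\{i\colon g\in\cR_i(h)\}, $$
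and assume first that every color lies in $\Gamma\cup\Gamma'$.

Choose $m\notin\Gamma$ and $m'\notin\Gamma'$. Then $m\in\Gamma'$ and
$m'\in\Gamma$; in particular, $m\ne m'$ and both sets are nonempty. For
$i\in\Gamma$ we have $\cL_m(h)+A_i\ne\cL_m(h)$, since otherwise $\cL_m(h)$
would contain $\cL_i(h)$, and hence $g$. Corollary~\ref{c:add} gives
$\sum_{i\in\Gamma}h_i\le\mu_m-1$. By reflection,
$\sum_{i\in\Gamma'}h_i\le\mu_{m'}-1$. Therefore $|h|\le\mu-2$.

\subsection{Part (ii): the case where some color excludes $g$ on both sides}

Now let $m$ be a color with $g\notin\cL_m(h)\cup\cR_m(h)$. Since
$g\in\cP_m(h)$, there is a least $n\ge0$ such that $h\cdot A+nA_m$ contains an
integer congruent to $g$ modulo $l_m$. For any such integer $w$ we have
$w+l_m\N\seq\cL_m(h)$ and $w-nl_m-l_m\N\seq\cR_m(h)$, whence
\begin{equation}\label{e:range}
  g+l_m\le w\le g+(n-1)l_m.
\end{equation}
In particular, $n\ge2$.

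Let $Y:=A_m+\sum_{i\ne m}h_iA_i$. The stabilizer of the image of $Y$ in
$\Z/l_m\Z$ is $d\Z/l_m\Z$ for some positive divisor $d$ of $l_m$; put
$\nu:=l_m/d$. Let $\kappa$ be the number of residue classes modulo $d$ that
meet $A_m$. Write
  $$ |h|=h_m+H_0+H_1, $$
where $H_0$ is the sum of the $h_i$ over the colors $i\ne m$ with
$A_i\not\seq d\Z$, and $H_1$ is the sum over the colors $i\ne m$ with
$A_i\seq d\Z$.

We first bound $h_m+H_0$. The image of $Y$ in $\Z/d\Z$ has trivial stabilizer.
So, as we build $Y$ from $A_m$ one summand at a time, each summand
$A_i\not\seq d\Z$ enlarges the image; thus $Y$ meets at least $\kappa+H_0$
classes modulo $d$. Next, consider the nested sets $Y+sA_m$ with
$0\le s\le h_m+n-1$. Their images in $\Z/l_m\Z$ are invariant under adding
$d$. By the choice of $n$, the last of these sets meets the class of $g$
modulo $d$, and the preceding one does not. Their images in $\Z/d\Z$ therefore
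increase strictly, because two equal consecutive images would make all later
ones equal. Hence
\begin{equation}\label{e:H0}
  h_m+H_0+n\le d-\kappa+1.
\end{equation}

We next bound $H_1$. Fix an integer $w$ as in~\eqref{e:range}, a representation
of $w$ as an element of $(h+ne_m)\cdot A$, and a term $a$ of color $m$ in this
representation. By the choice of $n$, we have $a\ne l_m$. Let
  $$ C:=\{a'\in A_m\stm\{l_m\}\colon a'\equiv a\!\!\pmod d\}. $$
Then $|A_m|-1\le(\kappa-1)\nu+|C|$; that is,
\begin{equation}\label{e:mum}
  \mu_m\ge(d-\kappa+1)\nu-|C|.
\end{equation}

Each of the $H_1$ terms whose color $i\ne m$ satisfies $A_i\seq d\Z$ can be
replaced by a different element of $A_i$. Fix one such replacement for each of
these terms. Suppose that $H^+$ of them increase the sum and $H^-$ decrease it;
all the changes are multiples of $d$. Suppose also that $c^+$ elements of $C$
are larger than $a$, and $c^-$ are smaller. We claim that by making some of
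these replacements, and possibly replacing $a$ by another element of $C$, we
can increase $w$ by a multiple of $l_m$ which is at least
$\lfloor(H^++c^+)/\nu\rfloor\,l_m$.

We may assume that $H^++c^+\ge\nu$; note that $c^+<\nu$. Take $\nu-c^+$ of the
positive changes, form their $\nu-c^+$ nonempty initial sums, and adjoin the
$c^++1$ numbers $a-a'$ with $a'\in C$ and $a'\ge a$. These are $\nu+1$ distinct
multiples of $d$, so two of them are congruent modulo $l_m$. The two are not
both of the form $a-a'$, since $C\seq[0,l_m-1]$. Their difference is a positive
multiple of $l_m$, and it is either a sum of some of the chosen changes, or
such a sum plus $a'-a$. The other $H^++c^+-\nu$ positive changes form
$\lfloor(H^++c^+)/\nu\rfloor-1$ disjoint groups of size $\nu$, and each group
has a nonempty subsum divisible by $l_m$. This proves the claim.

In the same way, we can decrease $w$ by a multiple of $l_m$ which is at least
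$\lfloor(H^-+c^-)/\nu\rfloor\,l_m$. Both resulting integers
satisfy~\eqref{e:range}, so the two integer parts add up to at most $n-2$. It
follows that
\begin{equation}\label{e:H1bound}
  H_1+|C|-1\le(n-2)\nu+2(\nu-1)=n\nu-2.
\end{equation}
Using~\eqref{e:H1bound}, \eqref{e:H0}, and~\eqref{e:mum} in turn, we obtain
\begin{align*}
  |h| &\le (h_m+H_0+n)\nu-|C|-1 \\
      &\le (d-\kappa+1)\nu-|C|-1 \\
      &\le \mu_m-1.
\end{align*}
This proves part~(ii).

\subsection{Deduction of Corollary~\ref{c:chrom}}

Fix a color $m$. For $i\ne m$ we have $h_i\ge\mu_m$, so Corollary~\ref{c:add}
with $\Gamma=\{i\}$ shows that $\cL_m(h)+A_i=\cL_m(h)$. The same is trivially
true for $i=m$. Hence $\cL_m(h)=\cS(\bigcup_iA_i)=\N\stm\cE$, and by
reflection $\cR_m(h)=h\cdot l-(\N\stm\cE')$. Also $\cP_m(h)=\Z$, since this
set is periodic and contains all large integers. The formula for $h\cdot A$
now follows from Theorem~\ref{t:sum}~(i), and the disjointness from
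Theorem~\ref{t:sum}~(ii).

\end{document}
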